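\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\IM}{\mathcal{I}_{\mathsf{Mac}}}
\newcommand{\IK}{\mathcal{I}_{\mathsf{KS}}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}

\title[The refined monodromy trace in every ADE type]{On the refined monodromy trace for the Macdonald index in Argyres--Douglas theories of every ADE type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews, Banerjee, Singh and Tao conjectured that the Macdonald index of the Argyres--Douglas theory $(A_1,\fg)$ is the trace of a refined Kontsevich--Soibelman operator. This was known for $\fg=A_{2k}$ and $D_{2k+1}$. With the index given by its class $\mathcal S$ expression, we prove the conjecture for every simply laced $\fg$, including $E_6$, $E_7$ and $E_8$. The proof rests on a conjugate Bailey pair for Macdonald polynomials in three variables, and it yields manifestly positive formulas for all these indices.
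\end{abstract}

\maketitle

\section{Introduction}

The \emph{Argyres--Douglas theories} \cite{AD} are strongly coupled four-dimensional $\mathcal N=2$ superconformal field theories. Their simplest family $(A_1,\fg)$ is labeled by the simply laced Lie algebras $\fg$ \cite{CNV}. There are two very different routes to the \emph{Macdonald index} of these theories. The first realizes the theory in class $\mathcal S$, on a sphere with an irregular puncture \cite{WX,Xie}, and writes the index as a sum over Macdonald polynomials \cite{GRRY}. It was developed by Buican and Nishinaka \cite{BN} and Song \cite{Song} for $SU(2)$, and by Watanabe and Zhu \cite{WZ} for $SU(3)$. The second starts from the BPS particles. C\'ordova and Shao \cite{CS} proposed that the Schur index is the trace of the Kontsevich--Soibelman monodromy. Andrews et al.~\cite{ABST} and, independently, Kim et al.~\cite{KKS} recently refined this proposal to the Macdonald index. In this work, we show that the two routes agree.

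Throughout, $0<q<1$ and all series are formal power series in $t^{1/2}$. We write
\begin{align*}
(a)_\infty:=\prod_{k\ge0}(1-aq^k),\qquad (a)_n:=\frac{(a)_\infty}{(aq^n)_\infty},\qquad \qbinom{M}{m}:=\frac{(q)_M}{(q)_m(q)_{M-m}},
\end{align*}
so that $1/(q)_n=0$ for $n<0$. Several arguments in one symbol stand for a product.

We first describe the \emph{bosonic} side. Let $N\in\{2,3\}$ and $z_1\cdots z_N=1$. Let $P_\lambda=P_\lambda(z;q,t)$ be the monic Macdonald polynomials of $SU(N)$, let $\rho$ be the Weyl vector, and let roots have squared length $2$. The index of a theory with a full puncture, and possibly a further flavor fugacity $x$, is expanded as
\begin{align}\label{eq:F}
F=K\sum_{\lambda}\sum_{d\in\mathbb Z}f_{\lambda,d}\,x^dP_\lambda,\qquad K:=\frac{1}{(t)_\infty^{N-1}\prod_{i\ne j}(tz_i/z_j)_\infty}.
\end{align}
The coefficients $f_{\lambda,d}$ form the wave function of the irregular puncture. In the class $\mathcal S$ prescription, raising the order of the irregular pole by one and closing the full puncture act, respectively, by
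\begin{align*}
\sT F&:=K\sum_{\lambda,d}q^{\frac{(\lambda,\lambda)}{2}-\frac{(N-1)d^2}{2N}}\,t^{(\lambda,\rho)}f_{\lambda,d}\,x^dP_\lambda,\\
\sC F&:=\frac{1}{(t^2,\ldots,t^N)_\infty}\sum_{\lambda,d}f_{\lambda,d}\,x^dP_\lambda(t^\rho).
\end{align*}
The second sum converges on the image of $\sT$. The empty theory has index $1$, and a free fundamental hypermultiplet has index
\begin{align*}
\cH:=\prod_{i=1}^N\frac{1}{(t^{1/2}xz_i,\;t^{1/2}x^{-1}z_i^{-1})_\infty}.
\end{align*}
Starting from these two theories, with $N=2$ and $(z_1,z_2)=(z,z^{-1})$, one has
\begin{align}\label{eq:def-AD}
\IM^{A_{2k}}=\sC\sT^{k+1}1,\quad \IM^{A_{2k+1}}=\sC\sT^{k+1}\cH,\quad \IM^{D_{2k+1}}=\sT^k1,\quad \IM^{D_{2k+2}}=\sT^k\cH.
\end{align}
These are the formulas of \cite{BN,Song}; see Appendix~\ref{appx:original}. With $N=3$, the same rules give
\begin{align}\label{eq:def-E}
\IM^{E_6}=\sC\sT^2 1,\qquad \IM^{E_7}=\sC\sT^2\cH,\qquad \IM^{E_8}=\sC\sT^2\,\IM^{D_4}.
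\end{align}
Indeed, the three starting theories have the curves $y^3=w^{-2}$, $y^3=yw^{-1}$ and $y^3=w^{-1}$, and applying $y\mapsto y/w$ twice produces the $E_6$, $E_7$ and $E_8$ singularities. In \eqref{eq:def-E}, $\IM^{D_4}$ is read as a function of $(z_1:z_2:z_3)=(z:z^{-1}:x)$. We will see that it is symmetric.

We take \eqref{eq:def-AD} and \eqref{eq:def-E} as the definition of the Macdonald index.\footnote{As in \cite{CTW}, the identification of the class $\mathcal S$ expression with the index of the field theory is an input from physics. For $N=3$ we know of no closed formula for the wave functions, and \eqref{eq:def-E} is our formulation of the prescription to all orders. The factor $q^{(\lambda,\lambda)/2}t^{(\lambda,\rho)}$ is also used for general Lie algebras in \cite[eq.~(6.1)]{Hig}.}

For the \emph{fermionic} side, color the nodes of the Dynkin diagram of $\fg$ alternately black and white. In types $D$ and $E$ the branch node is black, and in type $A$ the first node is white. Attach indices $k_j,l_j\ge0$ to each white node $j$. For a black node $i$, let $k(i)$ and $l(i)$ be the sums of $k_j$ and of $l_j$ over its neighbors. The \emph{refined trace} of \cite{ABST} is
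\begin{align}\label{eq:KS}
\IK^{\fg}:=\sum_{(k_j),(l_j)}\ \prod_{j\text{ white}}\frac{t^{(k_j+l_j)/2}\,\xi_j^{k_j-l_j}}{(q)_{k_j}(q)_{l_j}}\prod_{i\text{ black}}\delta_{k(i),l(i)}\,\Omega\big(k(i)\big),
\end{align}
where
\begin{align*}
\Omega(S):=(q,t)_\infty\sum_{r\ge0}\frac{q^{r(S+1)}}{(q,t)_r}.
\end{align*}
We put $\xi_j=x$ at one end of $A_{2k+1}$ and at the end of the long arm of $D_{2k+2}$ or $E_7$. The two short arms in type $D$ carry $z$ and $z^{-1}$. All other $\xi_j$ equal $1$.

\begin{conjecture}[Andrews et al.~\cite{ABST}]\label{conj}
For every simply laced $\fg$, $\ \IM^\fg\overset{?}{=}\IK^\fg$.
\end{conjecture}

The case $A_{2k}$ was proved in \cite{ABST}, and the case $D_{2k+1}$ by Chern, Tran and Wakhare \cite{CTW}. To our knowledge, the other cases have been open. Series expansions for $A_{2k+1}$, $D_{2k+2}$, $E_6$ and $E_8$ were tested in \cite{ABST}, where no comparison is recorded for $E_7$.

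Our first objective is to settle all cases. For $d\ge0$, define
\begin{align}\label{eq:beta}
\beta^{(0)}_n:=\delta_{n,0},\qquad \beta^{(1)}_n:=\frac{1}{(t)_\infty(q)_n(q)_{n+d}},\qquad \beta^{(L+2)}_n:=\sum_{i=0}^n\frac{t^iq^{i(i+d)}}{(q)_{n-i}}\beta^{(L)}_i.
\end{align}
\emph{Whenever $L$ is even, we set $d=0$}; the corresponding indices do not involve $x$. Let $H_n(z):=\sum_j\qbinom{n}{j}z^{n-2j}$ be the continuous $q$-Hermite polynomials.

\begin{theorem}\label{th:main}
Conjecture~\ref{conj} is true. Moreover, the coefficient of $x^{\pm d}$ on both sides equals
\begin{align}
&t^{\frac{d(L+1)}{4}}\sum_{n\ge0}t^nq^{n(n+d)}\beta^{(L)}_n &&(\fg=A_L),\label{eq:A}\\
&t^{\frac{d(L+1)}{4}}\sum_{n\ge0}t^n\beta^{(L)}_nH_{2n+d}(z) &&(\fg=D_{L+1}),\label{eq:D}\\
&t^{\frac{3d}{2}}\sum_{u\ge i\ge0}\sum_{v\ge i}\frac{t^{i+u+v}q^{i(i+d)+u(u+d)-uv+v^2}}{(q)_{u-i}}\qbinom{2u+d-i}{v-i}\beta^{(L)}_i &&(\fg=E_{L+6}).\label{eq:E}
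\end{align}
\end{theorem}

The theory $(A_1,E_7)$ has a second class $\mathcal S$ construction, from the curve $y^3=w^2$ with a simple puncture \cite{SXY,Xie}. Let $N=3$, and let $F$ in \eqref{eq:F} be independent of $x$ with all $\lambda$ in the root lattice. Replacing the full puncture by a simple one gives \cite{GRRY}
\begin{align*}
\sC'F:=\frac{1}{(t,t^2,t^{3/2}x,t^{3/2}x^{-1})_\infty}\sum_\lambda f_{\lambda,0}\,P_\lambda\Big|_{(z_1:z_2:z_3)=(t^{-1/2}:\,x^{-1}:\,t^{1/2})}.
\end{align*}
Our second objective is to show that the conjecture holds for this construction too.

\begin{theorem}\label{th:E7}
We have $\IK^{E_7}=\sC'\sT\,\IM^{D_4}$.
\end{theorem}

The main idea comes from \cite{CTW}. There, a $q$-ultraspherical polynomial times a ratio of weight functions is expanded in $q$-Hermite polynomials, and orthogonality turns the expansion into a conjugate Bailey pair. We do the same with Macdonald polynomials in three variables. Instead of evaluating the coefficients, we characterize them by a difference equation. This leads to a factorization of $\sT$ into $q$-exponentials.

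Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:Bailey} constructs the conjugate pair and factors $\sT$, with one computation deferred to Appendix~\ref{appx:operator}. We evaluate the refined trace in Section~\ref{sec:trace} and finish the proof of Theorem~\ref{th:main} in Section~\ref{sec:duality}. Theorem~\ref{th:E7} is proved in Section~\ref{sec:E7}, and Section~\ref{sec:closing} contains closing remarks.

\section{Summations and orthogonal polynomials}\label{sec:prelim}

We need three forms of the \emph{$q$-Chu--Vandermonde sum} \cite[eqs.~(II.6) and (II.7)]{GR}. The first two are
\begin{align}
\qbinom{M+M'}{m}&=\sum_{a+j=m}q^{j(M-a)}\qbinom{M}{a}\qbinom{M'}{j},\label{eq:V1}\\
\frac{1}{(q)_a(q)_b}&=\sum_{j\ge0}\frac{q^{(a-j)(b-j)}}{(q)_j(q)_{a-j}(q)_{b-j}}.\label{eq:V2}
\end{align}
For the third, put
\begin{align*}
c_d(n,s):=\frac{(-1)^{n-s}q^{\binom{n-s}{2}}}{(q)_{n-s}(q)_s(q)_{s+d}}.
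\end{align*}
Evaluating ${}_2\phi_1(q^{-n},q^{k+d+1};q^{d+1};q,q)$, and then letting $k\to\infty$, we get
\begin{align}
\sum_{s=0}^nc_d(n,s)(q)_{k+s+d}&=\frac{q^{n(n+d)}(q)_k(q)_{k+d}}{(q)_n(q)_{n+d}(q)_{k-n}},\label{eq:V3}\\
\sum_{s=0}^nc_d(n,s)&=\frac{q^{n(n+d)}}{(q)_n(q)_{n+d}}.\label{eq:V4}
\end{align}

Let $\alpha_i$, $\omega_i$ and $\theta=\omega_1+\omega_{N-1}$ be the simple roots, the fundamental weights and the highest root of $SU(N)$. Write $\lambda\le\mu$ if $\mu-\lambda$ is a sum of simple roots. Let $\langle f\rangle$ be the constant term of $\frac{1}{N!}f\prod_{i\ne j}(z_i/z_j)_\infty$. The following facts are in \cite[Chapter~VI, \S\S4, 6, 7, 9]{Mac}.

The $P_\lambda$ are unitriangular in the monomial basis and regular at $t=0$, and
\begin{align}\label{eq:orth}
\langle KP_\lambda(z)P_\mu(z^{-1})\rangle=0\quad\text{if and only if}\quad\lambda\ne\mu.
\end{align}
This also holds at $t=0$, where $K=1$ and $W_\lambda:=P_\lambda(z;q,0)$ are the \emph{$q$-Whittaker polynomials}. Since $KP_\lambda=W_\lambda+O(t)$, every series whose coefficients are Laurent polynomials in $x$ and $z$, symmetric in $z$, has a unique expansion \eqref{eq:F}. For $N=2$ we have $W_{n\omega_1}=H_n$. For $N=3$ and $\lambda=a\omega_1+b\omega_2$, the tableau formula reads
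\begin{align}\label{eq:GT}
z^{-\lambda}W_\lambda=\sum_{i=0}^a\sum_{j=0}^b\sum_{k\ge0}\qbinom{a}{i}\qbinom{b}{j}\qbinom{a-i+j}{k}z^{-i\theta-j\alpha_2-k\alpha_1}.
\end{align}
Also, $\sum_au^aW_{a\omega_1}/(q)_a=1/\prod_i(uz_i)_\infty$, and the \emph{Pieri rule} is
\begin{align}\label{eq:Pieri}
\frac{W_{a\omega_1}}{(q)_a}W_\mu=\sum_{a_1+\cdots+a_N=a}\frac{1}{(q)_{a_1}}\prod_{i=2}^N\qbinom{\mu_{i-1}-\mu_i}{a_i}\,W_{\mu+(a_1,\ldots,a_N)}.
\end{align}
Taking $\mu=b\omega_{N-1}$ and summing over $a$ and $b$ gives
\begin{align}\label{eq:H}
\cH=\frac{1}{(t)_\infty}\sum_{a,b\ge0}\frac{t^{(a+b)/2}x^{a-b}}{(q)_a(q)_b}W_{a\omega_1+b\omega_{N-1}}.
\end{align}
Multiplying by $(t)_\infty$ and comparing coefficients, we obtain
\begin{align}\label{eq:lin}
\sum_{s=0}^nc_d(n,s)W_{s\omega_1}W_{(s+d)\omega_{N-1}}=\frac{W_{n\theta+d\omega_{N-1}}}{(q)_n(q)_{n+d}}.
\end{align}

Finally, let $\Theta:=\sum_\nu q^{(\nu,\nu)/2}z^\nu$, summed over the weight lattice. Written for the symmetric weight function, the \emph{Cherednik--Macdonald--Mehta identity} \cite{Che} states that
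\begin{align}\label{eq:CMM}
\langle\Theta KP_\lambda\rangle=\frac{q^{(\lambda,\lambda)/2}\,t^{(\lambda,\rho)}P_\lambda(t^\rho)}{(t^2,\ldots,t^N)_\infty}.
\end{align}

\section{A conjugate Bailey pair in three variables}\label{sec:Bailey}

For $N=2$ and even weights, the following expansion is the conjugate Bailey pair of \cite[Theorem~3.1]{CTW}.

\begin{lemma}\label{le:conj}
We have $KP_\lambda=\sum_{\mu\ge\lambda}\gamma_{\lambda\mu}W_\mu$ for some $\gamma_{\lambda\mu}\in\mathbb C[[t]]$.
\end{lemma}

\begin{proof}
By \eqref{eq:orth} at $t=0$, the coefficient of $W_\mu$ is a multiple of $\langle KP_\lambda(z)W_\mu(z^{-1})\rangle$. Now $W_\mu$ is a combination of the $P_\nu$ with $\nu\le\mu$. By \eqref{eq:orth}, the coefficient vanishes unless $\lambda\le\mu$.
\end{proof}

Let $\mathcal V$ be the space of formal sums $\sum_\mu c_\mu[\mu]$ with $c_\mu\in\mathbb C((t^{1/2}))$. Here $\mu$ runs over all weights, dominant or not, in the real cone spanned by the simple roots. We identify $W_\mu$ with $[\mu]$ for dominant $\mu$, and define
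\begin{align*}
U[\mu]&:=[\mu+\alpha_1],& X[\mu]&:=q^{(\mu,\alpha_1)}[\mu],& \Gamma[\mu]&:=q^{(\mu,\mu)/2}[\mu],\\
V[\mu]&:=[\mu+\alpha_2],& Y[\mu]&:=q^{(\mu,\alpha_2)}[\mu],& \Lambda[\mu]&:=t^{(\mu,\rho)}[\mu],
\end{align*}
where $V$ and $Y$ occur only for $N=3$. If $Z$ strictly raises weights, then $e(Z):=\sum_{n\ge0}Z^n/(q)_n$ acts on $\mathcal V$. The $q$-binomial theorem gives
\begin{align}\label{eq:Sch}
e(Z)e(Z')=e(Z+Z')\qquad\text{if }Z'Z=qZZ'.
\end{align}

\begin{theorem}\label{th:T}
On series independent of $x$,
\begin{align}\label{eq:T}
\sT=\begin{cases}\Lambda\,e(U)\,\Gamma,&N=2,\\[3pt]
\Lambda\,e(UV/t)\,e(-VX)\,e(-UY)\,e(U)\,e(V)\,\Gamma,&N=3.\end{cases}
\end{align}
\end{theorem}

\begin{proof}
Call the right-hand side $\sT'$. Let $y_i[\mu]:=q^{\mu_i}[\mu]$, with coordinates normalized by $\sum_i\mu_i=0$. For $N=2$, put $\cD:=y_2+t(y_1-q^{-1}Uy_2)$. For $N=3$, put
\begin{align}\label{eq:cD}
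\cD:=y_3&+t\big(y_2-q^{-1}V(1-X)y_3-q^{-1}UVy_3\big)\notag\\
&+t^2\big(y_1-q^{-1}U(1-Y)y_2-(1+q^{-1})UVy_2+q^{-2}UV^2y_3\big).
\end{align}
This operator is triangular, and its diagonal entries $\varepsilon_\mu:=\sum_it^{N-i}q^{\mu_i}$ are pairwise distinct. Hence a vector that is supported on $\{\mu\ge\lambda\}$ and killed by $\cD-\varepsilon_\lambda$ is determined by its coefficient of $[\lambda]$.

By Lemma~\ref{le:conj} and Lemma~\ref{le:D}(i), $KP_\lambda$ is such a vector. By Lemma~\ref{le:D}(ii), so is $\sT'(KP_\lambda)$. Comparing coefficients of $[\lambda]$ gives
\begin{align*}
\sT'(KP_\lambda)=q^{(\lambda,\lambda)/2}t^{(\lambda,\rho)}KP_\lambda=\sT(KP_\lambda).
\end{align*}
Only finitely many dominant weights lie below a given weight, so the equality extends to infinite sums.
\end{proof}

From \eqref{eq:Sch}, we have $e(-UY)e(U)=e(U(1-Y))$. If $b=(\mu,\alpha_2)\ge0$, this operator sends $[\mu]$ to $\sum_j\qbinom{b}{j}[\mu+j\alpha_1]$. Therefore, for $i,d\ge0$,
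\begin{align}\label{eq:kernel}
e(-UY)e(U)e(V)[i\theta+d\omega_2]=\sum_{u,v\ge i}\frac{1}{(q)_{u-i}}\qbinom{2u+d-i}{v-i}[v\alpha_1+u\alpha_2+d\omega_2].
\end{align}

\begin{corollary}
Let $\lambda=i\theta+d\omega_{N-1}$ with $i,d\ge0$. Then
\begin{align}\label{eq:CT}
\sC\sT(x^{-d}W_\lambda)=x^{-d}q^{i(i+d)},
\end{align}
and for $N=3$,
\begin{align}\label{eq:CT2}
\sC\sT^2(x^{-d}W_\lambda)=x^{-d}q^{i(i+d)}\sum_{u,v\ge i}\frac{t^{u+v+d}q^{u(u+d)-uv+v^2}}{(q)_{u-i}}\qbinom{2u+d-i}{v-i}.
\end{align}
\end{corollary}

\begin{proof}
By \eqref{eq:CMM}, $\sC\sT F=\langle\Theta F\rangle$ for every $F$ independent of $x$. Setting $t=0$ in \eqref{eq:CMM} then gives $\sC\sT W_\mu=q^{(\mu,\mu)/2}$. This proves \eqref{eq:CT}, because
\begin{align*}
\tfrac12(\lambda,\lambda)=i(i+d)+\tfrac{(N-1)d^2}{2N}.
\end{align*}

For $N=3$, define $\phi[\mu]:=q^{(\mu,\mu)/2}t^{(\mu,\rho)}$ on all weights. By Theorem~\ref{th:T} and \eqref{eq:Sch},
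\begin{align*}
\sC\sT^2W_\lambda=\phi\Big(e(UV/t-VX)\,e(-UY)e(U)e(V)\,\Gamma[\lambda]\Big).
\end{align*}
The sums converge since each of $U$, $V$ and $UV/t$ contributes one power of $t$. Both $\phi(UV[\mu]/t)$ and $\phi(VX[\mu])$ equal $tq^{(\mu,\theta)+1}\phi[\mu]$. Thus $\phi$ vanishes on the image of $UV/t-VX$, and the first exponential may be dropped. Now apply \eqref{eq:kernel}, and restore a factor $q^{-d^2/3}$ for each $\sT$.
\end{proof}

\section{Evaluation of the refined trace}\label{sec:trace}

In this section, we show that $\IK^\fg$ is given by \eqref{eq:A}--\eqref{eq:E}. The change of indices in \eqref{eq:absorb} below is taken from \cite[Section~5]{CTW}.

Interchanging $(k_j)$ with $(l_j)$, and also the two short arms in type $D$, shows that $\IK^\fg$ is invariant under $x\mapsto x^{-1}$. Along an arm, the Kronecker deltas force the differences $k_j-l_j$ to alternate between $d$ and $-d$ for some $d\ge0$. If the arm ends in a black node, then $d=0$. Put $s_j:=\min(k_j,l_j)$.

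Consider an arm with $L$ nodes whose first node is white and has index $s$. Apart from a factor $t^{d/2}$ for each white node, it contributes $\ell^{(L)}_s$, where
\begin{align*}
\ell^{(0)}_s:=\delta_{s,0},\qquad \ell^{(1)}_s:=\frac{t^s}{(q)_s(q)_{s+d}},\qquad \ell^{(L+2)}_s:=\ell^{(1)}_s\sum_{s'\ge0}\Omega(s+s'+d)\,\ell^{(L)}_{s'}.
\end{align*}
Expanding $(t)_\infty/(t)_r=(tq^r)_\infty$ and summing over $r$ by Euler's identities, we find that $\Omega(S)=\sum_{j\ge0}(-t)^jq^{\binom j2}(q)_{S+j}/(q)_j$. With $n=s+j$, this becomes
\begin{align}\label{eq:absorb}
\ell^{(1)}_s\,\Omega(s+S)=\sum_{n\ge s}t^nc_d(n,s)(q)_{n+S}.
\end{align}

\begin{lemma}
For $L,s,k\ge0$,
\begin{align}
\ell^{(L)}_s&=\sum_{n\ge s}t^n(q)_n(q)_{n+d}\,\beta^{(L)}_nc_d(n,s),\label{eq:arm1}\\
\sum_{s\ge0}\ell^{(L)}_s(q)_{k+s+d}&=(q)_k(q)_{k+d}\,\beta^{(L+2)}_k.\label{eq:arm2}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:arm1} is trivial for $L=0$, and it is Euler's expansion of $(t)_\infty$ for $L=1$. By \eqref{eq:V3} and \eqref{eq:beta}, it implies \eqref{eq:arm2} for the same $L$. In turn, \eqref{eq:arm2} and \eqref{eq:absorb} with $S=s'+d$ give \eqref{eq:arm1} for $L+2$.
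\end{proof}

\subsection*{Types $A$ and $D$}
The diagram $A_L$ is a single arm. Summing \eqref{eq:arm1} over $s$ by \eqref{eq:V4} gives \eqref{eq:A}.

In $D_{L+1}$, the long arm has $L-2$ nodes. On the two short arms, the sums of the $k_j$ and of the $l_j$ are $u$ and $u+d$ in some order. Hence the coefficient of $x^d$ is
\begin{align*}
t^{\frac{d(L+1)}4}\sum_{s,u\ge0}\ell^{(L-2)}_s\,\ell^{(1)}_u\,\Omega(u+s+d)\,H_u(z)H_{u+d}(z).
\end{align*}
Apply \eqref{eq:absorb} to the index $u$. Summing over $u$ by \eqref{eq:lin} and over $s$ by \eqref{eq:arm2} gives \eqref{eq:D}.

For $D_4$, we may instead treat all three arms together and use \eqref{eq:lin} with $N=3$:
\begin{align}\label{eq:D4}
\IK^{D_4}=\sum_{s\ge0}\frac{t^s\,\Omega(s)}{(q)_s^2}W_{s\omega_1}W_{s\omega_2}=\sum_{n\ge0}\frac{t^n}{(q)_n}W_{n\theta}.
\end{align}

\subsection*{Type $E$}
The arms of $E_{L+6}$ have $L+2$, $1$ and $2$ nodes. The last arm has $k_j=l_j$, so the first two have the same $d$. The coefficient of $x^d$ is therefore
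\begin{align*}
J_d:=t^{\frac{3d}2}\sum_{s,s',s''\ge0}\ell^{(L+2)}_s\,\ell^{(1)}_{s'}\,\ell^{(2)}_{s''}\,\Omega(s+s'+s''+d).
\end{align*}
We sum over $s'$ by \eqref{eq:absorb} and \eqref{eq:V4}, and then over $s''$ by \eqref{eq:arm2}. This gives
\begin{align}\label{eq:J}
J_d=t^{\frac{3d}2}\sum_{s,k,m\ge0}\ell^{(L+2)}_s\,\frac{t^{k+m}q^{k(k+d)+m^2}(q)_{k+s+d}}{(q)_k(q)_{k+d}}\qbinom{k+s+d}{m}.
\end{align}

Insert \eqref{eq:arm1}, and expand the $q$-binomial coefficient by \eqref{eq:V1} with $M=k+d$, $M'=s$ and $m=a+j$. Since $c_d(n,s)\qbinom{s}{j}=c_{d+j}(n-j,s-j)/(q)_j$, it follows from \eqref{eq:V3} that
\begin{align*}
\sum_sc_d(n,s)\qbinom{s}{j}(q)_{k+s+d}=\frac{q^{(n-j)(n+d)}(q)_k(q)_{k+j+d}}{(q)_j(q)_{n-j}(q)_{n+d}(q)_{k+j-n}}.
\end{align*}
Now put $u:=k+j$. The total exponent of $q$ is
\begin{align*}
&k(k+d)+(a+j)^2+j(k+d-a)+(n-j)(n+d)\\
&\qquad=Q+(u+d-a-j)(n-j),
\end{align*}
where $Q:=u(u+d)-un+n^2+na+a^2$. Thus,
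\begin{align*}
J_d&=t^{\frac{3d}2}\sum_{n,u,a}\frac{t^{n+u+a}q^{Q}(q)_n(q)_{u+d}\,\beta^{(L+2)}_n}{(q)_{u-n}(q)_a}\sum_{j}\frac{q^{(u+d-a-j)(n-j)}}{(q)_j(q)_{u+d-a-j}(q)_{n-j}}\\
&=t^{\frac{3d}2}\sum_{n,u,a}\frac{t^{n+u+a}q^{Q}\,\beta^{(L+2)}_n}{(q)_{u-n}}\qbinom{u+d}{a},
\end{align*}
by \eqref{eq:V2}. Finally, expand $\beta^{(L+2)}_n$ by \eqref{eq:beta} and put $v:=n+a$, so that $Q=u(u+d)-uv+v^2+a(u-n)$. By \eqref{eq:V1},
\begin{align}\label{eq:last}
\sum_{n+a=v}\frac{q^{a(u-n)}}{(q)_{u-n}(q)_{n-i}}\qbinom{u+d}{a}=\frac{1}{(q)_{u-i}}\qbinom{2u+d-i}{v-i},
\end{align}
and we arrive at \eqref{eq:E}.

\section{Fermionic--bosonic duality}\label{sec:duality}

To prove Theorem~\ref{th:main}, it remains to derive \eqref{eq:A}--\eqref{eq:E} for $\IM^\fg$. The definitions are invariant under $(x,z)\mapsto(x^{-1},z^{-1})$, so it suffices to consider $x^{-d}$ with $d\ge0$. Put
\begin{align*}
G_L:=x^{-d}\,t^{\frac{d(L+1)}4}\sum_{n\ge0}t^n\beta^{(L)}_nW_{n\theta+d\omega_{N-1}}.
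\end{align*}
Then $G_0=1$, and by \eqref{eq:H}, $G_1$ is the part of $\cH$ of degree $-d$ in $x$.

Let $N=2$. Theorem~\ref{th:T} says that
\begin{align*}
\sT(x^{-d}H_{2i+d})=x^{-d}q^{i(i+d)}\sum_{n\ge i}\frac{t^{n+d/2}}{(q)_{n-i}}H_{2n+d}.
\end{align*}
Hence $\sT G_L=G_{L+2}$. By \eqref{eq:def-AD}, the part of degree $-d$ in $\IM^{D_{L+1}}$ is $G_L$, which gives \eqref{eq:D}. The corresponding part of $\IM^{A_L}$ is $\sC\sT G_L$, which gives \eqref{eq:A} by \eqref{eq:CT}. This settles types $A$ and $D$.

Let $N=3$. By the case $D_4$ and \eqref{eq:D4}, the series $\IM^{D_4}$ is symmetric and equals $G_2$. Thus, for $L=0,1,2$, the part of degree $-d$ in $\IM^{E_{L+6}}$ is $\sC\sT^2G_L$. By \eqref{eq:CT2}, this gives \eqref{eq:E}. The proof of Theorem~\ref{th:main} is complete. \qed

\section{A second bosonic formula in type \texorpdfstring{$E_7$}{E7}}\label{sec:E7}

Here we prove Theorem~\ref{th:E7}. Both sides are invariant under $x\mapsto x^{-1}$. We show that for $d\ge0$, the coefficient of $x^d$ on each side is
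\begin{align}\label{eq:E7}
\sum_{\substack{u,v\ge i\ge0,\ j\ge0\\ v-u-j=d}}\frac{(-1)^j\,t^{i+v-\frac d2}\,q^{i^2+j(2v-u)-\binom j2}}{(q)_i(q)_{u-i}(q)_j}\qbinom{2u-i}{v-i}.
\end{align}

We begin with the bosonic side. Write $\sT\,\IM^{D_4}=K\sum_\lambda f_\lambda P_\lambda$, so that $f_\lambda=O(t^{(\lambda,\rho)})$. Define $r_\mu\in\mathbb C[t]$ by
\begin{align*}
\sum_{\mu\ge0}r_\mu[\mu]:=e(-VX)e(-UY)e(U)e(V)\,\Gamma\sum_{i\ge0}\frac{t^i}{(q)_i}[i\theta].
\end{align*}
Since $\Lambda\,e(UV/t)=e(tUV)\Lambda$, Theorem~\ref{th:T} gives
\begin{align}\label{eq:pole}
K\sum_\lambda f_\lambda P_\lambda=\sum_{\mu\ge0}r_\mu t^{(\mu,\rho)}\sum_{j\ge0}\frac{t^jW_{\mu+j\theta}}{(q)_j},
\end{align}
where $W_\nu:=0$ for nondominant $\nu$.

Substitute $z^{\alpha_1}=wt^{-1/2}x$ and $z^{\alpha_2}=wt^{-1/2}x^{-1}$, so that $tz^\theta=w^2$. Every monomial $t^nz^\nu$ in the factors and summands of \eqref{eq:pole} has $(\nu,\rho)\le2n$. We therefore obtain an identity in $\mathbb C[x^{\pm1}]((w))[[t^{1/2}]]$. At each order in $t$, only finitely many $\lambda$ and $\mu$ contribute. Now multiply by $1-w^2$ and let $w\to1^-$ at each order. On the left,
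\begin{align*}
(1-w^2)K\to\frac{1}{(q,t,t,t^2,t^{1/2}x,t^{1/2}x^{-1},t^{3/2}x,t^{3/2}x^{-1})_\infty}.
\end{align*}
By \eqref{eq:GT}, $z^{-\mu-j\theta}W_{\mu+j\theta}$ tends coefficientwise to $1/(z^{-\theta},z^{-\alpha_1},z^{-\alpha_2})_\infty$ as $j\to\infty$. Abel's limit theorem then gives, on the right,
\begin{align*}
(1-w^2)\sum_{j\ge0}\frac{t^jW_{\mu+j\theta}}{(q)_j}\to\frac{z^\mu|_{w=1}}{(q,t,t^{1/2}x,t^{1/2}x^{-1})_\infty}.
\end{align*}
Consequently,
\begin{align*}
\sC'\sT\,\IM^{D_4}=\sum_{m_1,m_2\ge0}r_{m_1\alpha_1+m_2\alpha_2}\,t^{(m_1+m_2)/2}x^{m_1-m_2}.
\end{align*}
This yields \eqref{eq:E7}, in view of \eqref{eq:kernel} and
\begin{align*}
e(-VX)[v\alpha_1+u\alpha_2]=\sum_{j\ge0}\frac{(-1)^jq^{j(2v-u)-\binom j2}}{(q)_j}[v\alpha_1+(u+j)\alpha_2].
\end{align*}

We turn to the fermionic side. Applying \eqref{eq:absorb} and \eqref{eq:V4} to the outer node of the long arm gives
\begin{align*}
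\ell^{(3)}_s=\frac{t^s}{(q)_s}\sum_{b\ge0}\frac{t^bq^{b(b+d)}}{(q)_{b+d}}\qbinom{b+s+d}{b}.
\end{align*}
Insert this into \eqref{eq:J}, rename $m$ as $i$, and put $n:=k+s+d$. Then
\begin{align*}
J_d=\sum_{n,b,i}\frac{t^{i+n+b+\frac d2}q^{i^2+b(b+d)}(q)_n}{(q)_{b+d}}\qbinom{n}{i}\sum_{k=0}^{n-d}\frac{q^{k(k+d)}}{(q)_k(q)_{k+d}(q)_{n-d-k}}\qbinom{n-k+b}{b}.
\end{align*}
Comparing coefficients of $y^b$ in $1/(y)_{n-k+1}=(yq^{n-k+1})_k/(y)_{n+1}$, we have
\begin{align*}
\qbinom{n-k+b}{b}=\sum_{j=0}^b(-1)^jq^{\binom{j+1}2+j(n-k)}\qbinom{k}{j}\qbinom{n+b-j}{b-j}.
\end{align*}
By \eqref{eq:V2}, the resulting sum over $k$ is
\begin{align*}
\sum_k\frac{q^{(k-j)(k+d)}}{(q)_{k-j}(q)_{k+d}(q)_{n-d-k}}=\frac1{(q)_{n-d-j}(q)_n}.
\end{align*}
Hence,
\begin{align*}
J_d=\sum_{n,b,i,j}\frac{(-1)^jt^{i+n+b+\frac d2}q^{i^2+b(b+d)+\binom{j+1}2+j(n+d)}(q)_{n+b-j}}{(q)_i(q)_{n-i}(q)_j(q)_{b-j}(q)_{b+d}(q)_{n-d-j}}.
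\end{align*}
Put $a:=b+d$, $u:=n+b-j$ and $v:=n+a$. Then $v-u-j=d$, and the exponent of $q$ becomes $i^2+j(2v-u)-\binom j2+a(u-n)$. Summing over $n+a=v$ by \eqref{eq:last}, with $d$ there replaced by $0$, we reach \eqref{eq:E7}. \qed

\section{Closing remarks}\label{sec:closing}

Theorem~\ref{th:main} shows that every refined trace $\IK^\fg$ has nonnegative coefficients, which is not apparent from \eqref{eq:KS}. It also shows that the formulas of \cite{BN} have the expected flavor enhancements to all orders. Namely, $\IM^{D_4}$ has $SU(3)$ symmetry by \eqref{eq:D4}, and $\IM^{A_3}=\IM^{D_3}$ at $x=z^2$ because the two colored diagrams coincide.

In type $E_6$, the six-fold sum \eqref{eq:KS} collapses to
\begin{align*}
\IM^{E_6}=\sum_{u,v\ge0}\frac{t^{u+v}q^{u^2-uv+v^2}}{(q)_u}\qbinom{2u}{v}.
\end{align*}
At $t=q$, this is the sum side of an $A_2$ Rogers--Ramanujan identity of Andrews, Schilling and Warnaar \cite{ASW}. A fermionic sum for the same index was proposed by Foda and Zhu \cite{FZ}.

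Our proof uses only the source/sink chamber, in which \eqref{eq:KS} is defined. Wall crossing for the refined operator is the subject of \cite{WC}, and we do not address it here.

\appendix

\section{Original formulations of the two sides}\label{appx:original}

The sums in \cite{ABST} are written in the variable $T=t/q$, with two indices at every node. Their Kronecker deltas identify the two indices at each black node, which leaves the index $r$ in $\Omega$, and they impose $k(i)=l(i)$. The prefactor there is $(q,qT)_\infty$ raised to the number of black nodes. The remaining signs and flavor traces form a character of the lattice of admissible differences $(k_j-l_j)$. Our $\xi_j$ parametrize all such characters. This gives \eqref{eq:KS}.

On the bosonic side, $\sT^k1$ is the sum in \cite[eq.~(1.1)]{CTW}, since both equal \eqref{eq:D}. To compare with \cite{BN}, let $N=2$. The $q$-ultraspherical polynomial
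\begin{align*}
C_m:=\sum_{a+b=m}\frac{(t)_a(t)_b}{(q)_a(q)_b}z^{a-b}
\end{align*}
is a multiple of $P_{m\omega_1}$. Rogers' connection formula \cite[Section~7.6]{GR} states that
\begin{align*}
C_m=\sum_{k\ge0}\frac{(-t)^kq^{\binom k2}(t)_{m-k}}{(q)_k(q)_{m-2k}}H_{m-2k},
\end{align*}
and the norms are \cite[Theorems~13.1.3 and 13.2.1]{Ism}
\begin{align*}
\langle H_m^2\rangle=\frac{(q)_m}{(q)_\infty},\qquad \langle KC_m^2\rangle=\frac{(t)_\infty}{(1-tq^m)(q)_m(q,t^2q^m)_\infty}.
\end{align*}
For $a+b=m$, it follows from \eqref{eq:H} and \cite[eq.~(II.7)]{GR} that the coefficient of $x^{a-b}$ in $\langle\cH C_m\rangle$ is
\begin{align*}
\frac{t^{m/2}}{(q,t)_\infty}\sum_{k\ge0}\frac{(-1)^kq^{\binom k2}(t)_{m-k}}{(q)_k(q)_{a-k}(q)_{b-k}}=\frac{t^{m/2}q^{ab}}{(q,t)_\infty}\cdot\frac{(t)_a(t)_b}{(q)_a(q)_b}.
\end{align*}
Each application of $\sT$ multiplies this term by $t^{m/2}q^{ab}$. Hence,
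\begin{align*}
\sT^{n-1}\cH=\frac{K}{(t)_\infty^2}\sum_{m\ge0}(1-tq^m)(q)_m(t^2q^m)_\infty\,C_m\sum_{a+b=m}\frac{(t)_a(t)_b}{(q)_a(q)_b}\,t^{nm/2}q^{nab}x^{a-b}.
\end{align*}
This is the formula of \cite{BN} for $(A_1,D_{2n})$, and applying $\sC$ gives their formula for $(A_1,A_{2n-3})$.

\section{The Macdonald operator on \texorpdfstring{$q$}{q}-Whittaker polynomials}\label{appx:operator}

Here we prove the lemma used in Theorem~\ref{th:T}. Operators like the $M_n$ below were studied by Di~Francesco and Kedem \cite{DK}. Factorizations of Dehn twists into quantum dilogarithms are familiar from cluster theory; see \cite{DKKSS} for the case of two variables.

\begin{lemma}\label{le:D}
Let $\cD$ and $\sT'$ be as in the proof of Theorem~\ref{th:T}. Then
\begin{enumerate}
\item[(i)] $\cD(KP_\lambda)=\varepsilon_\lambda KP_\lambda$;
\item[(ii)] $\cD\sT'=\sT'\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
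(i) We drop the condition $z_1\cdots z_N=1$ and use weights in $\mathbb Z^N$. In each degree, this rescales $\cD$ and $\varepsilon_\lambda$ by the same power of $q$. Let $\tau_i$ be the substitution $z_i\mapsto qz_i$. The Macdonald operator
\begin{align*}
D:=\sum_i\prod_{j\ne i}\frac{1-tz_i/z_j}{1-z_i/z_j}\,\tau_i
\end{align*}
satisfies $DP_\lambda=\varepsilon_\lambda P_\lambda$ \cite[Chapter~VI, \S4]{Mac}. A direct calculation gives
\begin{align*}
KDK^{-1}=\sum_i\prod_{j\ne i}\frac{1-tz_j/(qz_i)}{1-z_i/z_j}\,\tau_i,
\end{align*}
and we must identify this operator with $\cD$. Put
\begin{align*}
M_n:=\sum_iz_i^{-n}\prod_{j\ne i}\frac1{1-z_i/z_j}\,\tau_i,\qquad p:=\sum_iz_i,\qquad \bar p:=\sum_iz_i^{-1}.
\end{align*}
Then $M_n\bar p-\bar pM_n=(q^{-1}-1)M_{n+1}$. Also, $M_0$ is $D$ at $t=0$, so it acts as $y_N$. Let $S_i$ increase the $i$th coordinate of a weight by one. Thus $U=S_1S_2^{-1}$, $V=S_2S_3^{-1}$, $X=y_1/y_2$ and $Y=y_2/y_3$.

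For $N=3$, the rule \eqref{eq:Pieri} and its image under $z\mapsto z^{-1}$ give
\begin{align*}
p=S_1+S_2(1-X)+S_3(1-Y),\qquad \bar p=S_3^{-1}+S_2^{-1}(1-Y)+S_1^{-1}(1-X).
\end{align*}
Taking commutators, we find that
\begin{align*}
M_1&=S_3^{-1}y_3,\qquad\qquad M_2=S_3^{-2}y_3-qS_2^{-1}S_3^{-1}y_2,\\
M_3&=S_3^{-3}y_3-q(1+q)S_2^{-1}S_3^{-2}y_2-qS_2^{-2}S_3^{-1}(1-Y)y_2+q^2(S_1S_2S_3)^{-1}y_1.
\end{align*}
Substituting these into
\begin{align*}
KDK^{-1}=M_0+\frac tq(M_0-pM_1)+\frac{t^2}{q^2}S_1S_2S_3M_3
\end{align*}
gives \eqref{eq:cD}. For $N=2$, we similarly have $M_2=S_2^{-2}y_2-qS_1^{-1}S_2^{-1}y_1$, and so $KDK^{-1}=M_0-tq^{-1}S_1S_2M_2=\cD$.

(ii) We conjugate $\cD$ by the factors of $\sT'$ from left to right. Conjugation by $\Lambda$ divides $U$ and $V$ by $t$. Conjugation by $\Gamma$ sends the shift by $\nu=a\alpha_1+b\alpha_2$ to
\begin{align}\label{eq:Gamma}
\Gamma^{-1}U^aV^b\,\Gamma=q^{-(a^2-ab+b^2)}U^aV^bX^{-a}Y^{-b}.
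\end{align}
Say that $Z'$ has \emph{degree} $k$ with respect to $Z$ if $Z'Z=q^kZZ'$. In that case,
\begin{align*}
e(Z)^{-1}Z'e(Z)=(Z)_k\,Z',
\end{align*}
where $(Z)_{-1}=(1-Z/q)^{-1}$ and $(Z)_{-2}=(1-Z/q)^{-1}(1-Z/q^2)^{-1}$. The degrees we need are
\begin{align*}
\begin{array}{c|rrrrr}
Z&y_1&y_2&y_3&U&V\\\hline
UV&1&0&-1&0&0\\
VX&0&1&-1&-2&1\\
UY&1&-1&0&1&-2\\
U&1&-1&0&0&0\\
V&0&1&-1&0&0
\end{array}
\end{align*}

For $N=2$, the three conjugations give successively $(1-U/q)y_2+ty_1$, then $y_2+t(1-U)y_1$, and then $\cD$.

For $N=3$, we have
\begin{align*}
\Lambda^{-1}\cD\Lambda&=\Big(1-\frac{UV}{qt}\Big)\Big(1-\frac Vq\Big)y_3\\
&\quad+\big(t(1-U/q)y_2+q^{-1}VXy_3-(1+q^{-1})UVy_2\big)\\
&\quad+\big(t^2y_1+q^{-1}tUYy_2\big).
\end{align*}
The three lines have degrees $-1$, $0$ and $1$ with respect to $UV$. Conjugation by $e(UV/t)$ therefore gives $\cD_0+t\cD_1+t^2\cD_2$, where
\begin{align*}
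\cD_0&=(1+q^{-1}VX)y_3-q^{-1}(1+q^{-1}UY)(1+q^{-2}UY)Vy_3,\\
\cD_1&=(1+q^{-1}UY)y_2-q^{-1}(1+q^{-1}VX)Uy_2,\\
\cD_2&=y_1.
\end{align*}
The remaining factors do not involve $t$. Conjugating in turn by $e(-VX)$, by $e(-UY)$ and by $e(U)e(V)$, we obtain
\begin{align*}
\cD_0&\mapsto y_3-q^{-1}(1+q^{-1}UY)(1+q^{-2}UY)Vy_3\ \mapsto\ (1-V/q)y_3\ \mapsto\ y_3,\\
\cD_1&\mapsto(1+VX)(1+q^{-1}UY)y_2-q^{-1}Uy_2\ \mapsto\ (1-U/q)y_2+Vy_1\\
&\mapsto(1-V)y_2+(1-U)Vy_1,\\
\cD_2&\mapsto y_1\ \mapsto\ (1+UY)y_1\ \mapsto\ (1-U)y_1+(1-V)(1-qV)UYy_1.
\end{align*}
By \eqref{eq:Gamma}, conjugation by $\Gamma$ turns these three results into the coefficients of $1$, $t$ and $t^2$ in \eqref{eq:cD}. Hence $(\sT')^{-1}\cD\,\sT'=\cD$.
\end{proof}

\end{document}
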